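\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\Copres}{Copres}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
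\newcommand{\DD}{\mathbf{D}}
\newcommand{\HomD}{\Hom_{\mathbf{D}(A)}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\title{On the representability of $n$-silting modules by silting complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrbek, Hu and Zhu embedded the $(n+1)$-term silting complexes without intermediate cohomology into the $n$-silting modules of Mao, and proved that the embedding is onto for hereditary and for commutative noetherian rings. We prove that it is onto for every ring if $n\leq 2$, and for every $n$ if the ring is commutative or has global dimension at most two. Both bounds are sharp: surjectivity fails for all $n\geq 3$ over a seven-dimensional algebra of global dimension three. Over any ring, we determine exactly when the presentation of an $n$-silting module is a silting complex, we describe the image of the dual embedding, and we show that all $n$-cosilting modules are pure-injective. We also classify the $n$-silting modules over an arbitrary commutative ring.
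\end{abstract}

\maketitle

\section*{Introduction}

The support $\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR} describe the two-term silting complexes over a finite dimensional algebra in terms of its module category. Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV} extended this description to arbitrary rings by means of silting modules, and the dual theory is due to Breaz and Pop \cite{BP} and to Zhang and Wei \cite{ZW}. Mao \cite{Mao} replaced two-term presentations by presentations of length $n$. He thus defined $n$-silting and $n$-cosilting modules, and asked in \cite[4.8]{Mao} whether the presentation defining an $n$-silting module is always a silting complex.

Hrbek, Hu and Zhu \cite[Theorems 2.8 and 2.9]{HHZ} showed that $H^0$ induces an injective map $\mathsf{s}_n$ from the $(n+1)$-term silting complexes with vanishing intermediate cohomology to the $n$-silting modules, both taken up to equivalence, and a dual injective map $\mathsf{c}_n$. They proved that these maps are bijective under a condition $(\ddag)$, which requires each non-zero localizing or colocalizing subcategory of the derived category to contain a non-zero module. They verified $(\ddag)$ for hereditary rings and for commutative noetherian rings. There is related work on finitely generated modules by Mart\'inez and Mendoza \cite{MM} and by Cao and Wei \cite{CW}. These authors compare truncated projective resolutions which are silting with modules which are tilting modulo their annihilator, and we use the same passage to the factor ring. Wei and Zhou \cite{WZ} obtain a bijection of a different kind, in which the module category is replaced by an extended heart.

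We determine for which $n$ the bijections of \cite{HHZ} hold with no hypothesis on the ring. By Theorem~\ref{thm:two}, both $\mathsf{s}_n$ and $\mathsf{c}_n$ are bijective over every ring if $n\leq 2$, and for every $n$ if the left global dimension is at most two. By Theorem~\ref{thm:counter}, neither map is surjective for any $n\geq 3$ over a certain Nakayama algebra of global dimension three. For $n=2$ the given presentation may have to be enlarged, so that Mao's question, as posed, has a negative answer for every $n\geq 2$ (Example~\ref{ex:two}).

Three further results hold for all rings and all $n$. Theorem~\ref{thm:criterion} says that the presentation $\Sigma$ of an $n$-silting module is silting if and only if $\Sigma/\cc\Sigma$ is exact in negative degrees, where $\cc$ is an ideal read off from $H^{-n}(\Sigma)$. Theorem~\ref{thm:cocriterion} identifies the image of $\mathsf{c}_n$ with the $n$-cosilting modules which are cotilting modulo their annihilator. Theorem~\ref{thm:pi} shows that every $n$-cosilting module is pure-injective, whether or not it lies in this image. This removes $(\ddag)$ from \cite[Corollary 2.12]{HHZ}.

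For commutative rings the silting side has no obstruction. We prove in Theorem~\ref{thm:comm} that Mao's question has a positive answer for all $n$ over every commutative ring, noetherian or not. This yields a classification of the $n$-silting modules by chains of Thomason subsets of the spectrum (Theorem~\ref{thm:class}), a counterpart of the classifications of silting modules in \cite{AH17} and of $n$-tilting modules in \cite{HS}. We do not know whether $\mathsf{c}_n$ is surjective over all commutative rings when $n\geq 3$.

\section{Preliminaries}

\subsection{Basic notation}
We fix an integer $n\geq 1$ and a unital ring $A$. Modules are left modules, complexes are cochain complexes, and $M^+=\Hom_\Z(M,\mathbb{Q}/\Z)$. We write $\DD^{\leq a}$, $\DD^{\geq a}$, and so on, for the subcategories of the derived category $\DD(A)$ given by the indicated bounds on cohomology. The classes $\Add(X)$ and $\Prod(X)$ consist of the summands of coproducts, respectively products, of copies of $X$. The symbols $\thick$ and $\Loc$ denote the generated thick and localizing subcategories. For a set of integers $S$, such as ${>}0$, ${\leq}0$ or $\Z$, we put
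\[
X^{\perp_S}=\{Y\in\DD(A)\mid \HomD(X,Y[i])=0 \text{ for all } i\in S\},
\]
and ${}^{\perp_S}X$ is defined by the vanishing of $\HomD(Y,X[i])$.

A module $M$ lies in $\Pres^{n-1}(T)$ if there is an exact sequence $T_{n-1}\to\dots\to T_0\to M\to 0$ with all $T_i\in\Add(T)$, and $\Gen(T)=\Pres^0(T)$. The classes $\Copres^{n-1}(C)$ and $\Cogen(C)$ are defined dually, using $\Prod(C)$.

\subsection{Tilting modules and silting complexes}
A module $T$ over a ring $R$ is \emph{$n$-tilting} if it has projective dimension at most $n$, if $\Ext^{>0}_R(T,\Add(T))=0$, and if there is an exact sequence
\begin{equation}\label{eq:tilt}
0\to R\to T_0\to\dots\to T_r\to 0,\qquad T_j\in\Add(T).
\end{equation}
After adding complexes $T^{(\kappa)}\xrightarrow{1}T^{(\kappa)}$ for a large cardinal $\kappa$, Eilenberg's swindle allows us to assume that each $T_j$ is a direct sum of copies of $T$. The definition of an \emph{$n$-cotilting} module $C$ is dual. It provides a finite resolution of $R^+$ by products of copies of $C$.

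\begin{theorem}[{\cite[Theorem 3.11]{Ba04}}]\label{thm:bazzoni}
An $R$-module $T$ is $n$-tilting if and only if $\Pres^{n-1}(T)=\{M\mid\Ext_R^{>0}(T,M)=0\}$. An $R$-module $C$ is $n$-cotilting if and only if $\Copres^{n-1}(C)=\{M\mid\Ext_R^{>0}(M,C)=0\}$.
\end{theorem}

All silting and cosilting complexes in this paper are bounded. The following characterization may serve as their definition.

\begin{theorem}[{\cite[Theorem 3.11]{BHM}}]\label{thm:bhm}
A bounded complex of projectives $\Sigma$ is silting if and only if $\Add(\Sigma)\subseteq\Sigma^{\perp_{>0}}$ and $\Sigma^{\perp_\Z}=0$. In that case $(\Sigma^{\perp_{>0}},\Sigma^{\perp_{\leq 0}})$ is a t-structure.

A bounded complex of injectives $\Omega$ is cosilting if and only if $\Prod(\Omega)\subseteq{}^{\perp_{>0}}\Omega$ and ${}^{\perp_\Z}\Omega=0$. In that case $({}^{\perp_{\leq 0}}\Omega,{}^{\perp_{>0}}\Omega)$ is a t-structure.
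\end{theorem}

Two such complexes are \emph{equivalent} if their t-structures agree.

\subsection{$n$-silting modules and $n$-cosilting modules}
A \emph{projective $n$-presentation} of $T$ is a complex of projectives $\Sigma=(P_n\to\dots\to P_0)$ in degrees $-n,\dots,0$ with $H^0(\Sigma)=T$ and $H^{-i}(\Sigma)=0$ for $0<i<n$. An \emph{injective $n$-copresentation} $\Omega$ of $C$, in degrees $0,\dots,n$, is defined dually. Put
\[
\cD_\Sigma=\Sigma^{\perp_{>0}}\cap\Mod(A),\qquad \cB_\Omega={}^{\perp_{>0}}\Omega\cap\Mod(A).
\]
Following \cite{Mao}, we call $T$ \emph{$n$-silting with respect to $\Sigma$} if $\cD_\Sigma=\Pres^{n-1}(T)$, and we call $C$ \emph{$n$-cosilting with respect to $\Omega$} if $\cB_\Omega=\Copres^{n-1}(C)$. These classes are then closed under both direct sums and products. Two $n$-(co)silting modules are \emph{equivalent} if they define the same class. Equivalent modules have the same annihilator, namely that of the class.

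Note that $\DD^{\leq -n}\subseteq\Sigma^{\perp_{>0}}$. For a module $M$, the group $\HomD(\Sigma,M[i])$ equals $\Ext^i_A(T,M)$ if $i<n$, contains $\Ext^n_A(T,M)$ if $i=n$, and vanishes if $i>n$. The next lemma is essentially contained in \cite[Lemmas 2.1, 2.2 and 2.7]{HHZ}. We shall also use its dual.

\begin{lemma}\label{lem:basic}
Let $\Sigma$ be a projective $n$-presentation of $T$. Then $T$ is $n$-silting with respect to $\Sigma$ if and only if $\Add(T)\subseteq\cD_\Sigma\subseteq\Gen(T)$. In that case:
\begin{itemize}
\item[$(i)$] $\Add(\Sigma)\subseteq\Sigma^{\perp_{>0}}$, so $\Sigma$ is silting if and only if $\Sigma^{\perp_\Z}=0$;
\item[$(ii)$] $\Sigma^{\perp_\Z}$ contains no non-zero module;
\item[$(iii)$] each $M\in\cD_\Sigma$ with $\Ext^1_A(M,\cD_\Sigma)=0$ lies in $\Add(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
The two inclusions are clearly necessary, so assume them. Dimension shifting gives $\Pres^{n-1}(T)\subseteq\cD_\Sigma$. For $M\in\cD_\Sigma$ the evaluation map $T^{(\Hom_A(T,M))}\to M$ is onto, and its kernel lies in $\cD_\Sigma$ by the long exact sequence of $\HomD(\Sigma,-)$. This gives the reverse inclusion, as well as $(ii)$ and $(iii)$. For $(i)$, use the triangles $H^{-n}(\Sigma)^{(\Lambda)}[n]\to\Sigma^{(\Lambda)}\to T^{(\Lambda)}\to$ and Theorem~\ref{thm:bhm}.
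\end{proof}

If a projective $n$-presentation $\Sigma$ is a silting complex, then $H^0(\Sigma)$ is $n$-silting with respect to $\Sigma$, and dually \cite[Lemma 2.3]{HHZ}. By \cite[Theorems 2.8 and 2.9]{HHZ}, we obtain injective maps of equivalence classes
\begin{align*}
\mathsf{s}_n&\colon\{\text{silting projective $n$-presentations}\}/{\sim}\ \longrightarrow\ \{\text{$n$-silting modules}\}/{\sim},\\
\mathsf{c}_n&\colon\{\text{cosilting injective $n$-copresentations}\}/{\sim}\ \longrightarrow\ \{\text{$n$-cosilting modules}\}/{\sim}.
\end{align*}
In \cite{HHZ} the domains are written, via \cite{MV}, as sets of (co)tilting modules over a bound quiver algebra with coefficients in $A$.

\begin{definition}
An $n$-silting module is \emph{representable} if its equivalence class lies in the image of $\mathsf{s}_n$. Representable $n$-cosilting modules are defined in the same way, using $\mathsf{c}_n$.
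\end{definition}

\section{$n$-silting modules over arbitrary rings}

\subsection{Reduction modulo the annihilator}
Let $\Sigma=(P_n\to\dots\to P_0)$ be a projective $n$-presentation and put $K=H^{-n}(\Sigma)\subseteq P_n$. The \emph{content} of $\Sigma$ is the two-sided ideal
\[
\cc(\Sigma)=\sum_{f\in\Hom_A(P_n,A)}f(K).
\]
If $P_n$ is free, it is generated by the coordinates of the elements of $K$.

\begin{lemma}\label{lem:ann}
Let $T$ be $n$-silting with respect to $\Sigma$.
\begin{itemize}
\item[$(i)$] We have $\cc(\Sigma)\subseteq\ann(T)$.
\item[$(ii)$] If $J\subseteq\ann(T)$ is a two-sided ideal and $\Sigma/J\Sigma$ is exact in negative degrees, then $T$ is an $n$-tilting $A/J$-module and $J=\ann(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ As $T\in\cD_\Sigma$, every map $P_n\to T$ factors through $P_{n-1}$ and so kills $K$. Apply this to the maps $p\mapsto f(p)t$, where $f\colon P_n\to A$ and $t\in T$.

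$(ii)$ The complex $\Sigma/J\Sigma$ is a projective resolution of $T$ over $A/J$. Hence an $A/J$-module $M$ satisfies $\Ext^{>0}_{A/J}(T,M)=0$ if and only if $M\in\cD_\Sigma=\Pres^{n-1}(T)$. By Theorem~\ref{thm:bazzoni}, $T$ is $n$-tilting over $A/J$, and it is faithful over $A/J$ by \eqref{eq:tilt}.
\end{proof}

The following lemma is the reason for introducing the content.

\begin{lemma}\label{lem:negligible}
Let $\Sigma$ be a projective $n$-presentation with content $\cc$. If $N$ is a bounded complex of projectives and $N/\cc N$ is acyclic, then $N\in\thick(\Add(\Sigma))$.
\end{lemma}

\begin{proof}
Let $Q$ be projective and let $x\colon Q\to Q$ have image in $\cc Q$. We first show that $\cone(1+x)\in\thick(\Add(\Sigma))$. Put $\Lambda=\Hom_A(P_n,Q)$ and let $g\colon P_n^{(\Lambda)}\to Q$ be the evaluation map. Then $\cc Q\subseteq g(K^{(\Lambda)})$, so $x=gh$ for a map $h\colon Q\to P_n^{(\Lambda)}$ with image in $K^{(\Lambda)}$. The map $1+hg$ in degree $-n$ and the identity in the other degrees form a chain endomorphism of $\Sigma^{(\Lambda)}$. Its cone is quasi-isomorphic to $\cone(1+hg)[n]$. The maps $g$ and $-h$ define chain maps between $\cone(1+hg)$ and $\cone(1+gh)$ which are mutually inverse on cohomology. This proves the assertion.

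The complex $N/\cc N$ is contractible. Lift a contraction to a graded map $s\colon N\to N$ of degree $-1$, and put $u=ds+sd$. Each component $u^i$ has the form $1+x$ as above. The brutal truncations of $N$ give a finite filtration of $\cone(u)$ by shifts of the complexes $\cone(u^i)$, so $\cone(u)\in\thick(\Add(\Sigma))$. Since $u$ is null-homotopic, $\cone(u)\cong N\oplus N[1]$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $T$ be $n$-silting with respect to $\Sigma$ and put $\cc=\cc(\Sigma)$. If $\Sigma/\cc\Sigma$ is exact in negative degrees, then $A\in\thick(\Add(\Sigma))$.
\end{lemma}

\begin{proof}
Write $\ol X=X/\cc X$ and $\cC=\thick(\Add(\Sigma))$. By Lemma~\ref{lem:ann}, $T$ is $n$-tilting over $\ol A$. So there are exact sequences
\[
0\to M_j\to T^{(\Lambda_j)}\to M_{j+1}\to 0\qquad(0\leq j\leq r)
\]
with $M_0=\ol A$ and $M_{r+1}=0$. Descending induction shows that each $M_j$ has projective dimension at most $n$ over $\ol A$.

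We claim that $\cC$ contains every complex $X$ of projective $A$-modules in degrees $-n-1,\dots,0$ such that $\ol X$ is a resolution of $M_j$. The case $j=0$, $X=A$ is the lemma. For $j=r+1$ the claim is Lemma~\ref{lem:negligible}, and we argue by descending induction.

By the bound on the projective dimension, $\ol X^{-n-1}\to\ol X^{-n}$ is a split monomorphism. Let $W$ be a complement of its image. After adding to $X$ a complex $A^{(\kappa)}\xrightarrow{1}A^{(\kappa)}$ in degrees $-n,-n+1$, we may assume that $W$ is free over $\ol A$. Choose a free $A$-module $F$ and a map $F\to X^{-n}$ which induces an isomorphism $\ol F\to W$, and put
\[
X'=(F\to X^{-n+1}\to\dots\to X^0).
\]
The chain map $X'\to X$ is a quasi-isomorphism modulo $\cc$, so its cone lies in $\cC$ by Lemma~\ref{lem:negligible}.

Since $X'$ lives in degrees $-n,\dots,0$ and $\Sigma$ has no intermediate cohomology, the composite $H^0(X')\to M_j\to T^{(\Lambda_j)}$ lifts to a chain map $X'\to\Sigma^{(\Lambda_j)}$. Its cone lives in degrees $-n-1,\dots,0$ and reduces modulo $\cc$ to a resolution of $M_{j+1}$. By induction this cone lies in $\cC$. Hence so do $X'$ and $X$.
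\end{proof}

We can now say exactly when Mao's question has a positive answer.

\begin{theorem}\label{thm:criterion}
Let $A$ be any ring, let $T$ be $n$-silting with respect to $\Sigma$, and put $\cc=\cc(\Sigma)$. Then $\Sigma$ is a silting complex if and only if $\Sigma/\cc\Sigma$ is exact in negative degrees. In that case $\cc=\ann(T)$ and $T$ is an $n$-tilting $A/\cc$-module.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemmas~\ref{lem:lift} and~\ref{lem:basic}, and the last assertion from Lemma~\ref{lem:ann}. Assume that $\Sigma$ is silting, with t-structure $(\cU,\cV)$, and put $I=\ann(T)$. From $\DD^{\leq -n}\subseteq\cU$ and $\DD^{>0}\subseteq\cV$ we get $\cV\subseteq\DD^{>-n}$ and $\cU\subseteq\DD^{\leq 0}$.

We first prove that $\cc=I$. For $U\in\cU$, complete the evaluation map to a triangle
\[
U'\to\Sigma^{(\Lambda)}\to U\to U'[1],\qquad\Lambda=\HomD(\Sigma,U).
\]
Then $U'\in\cU$. Thus $H^0(U)$ is a quotient of $T^{(\Lambda)}$, and $H^{-i}(U)$ embeds in $H^{-i+1}(U')$ for $0<i<n$. By induction on $i$, the ideal $I$ annihilates $H^{-i}(U)$ for all $U\in\cU$ and $i<n$. For $U=A[n]$ the triangle gives an embedding $A/\cc\to H^{-n+1}(U')$. Hence $I\subseteq\cc$, and equality holds by Lemma~\ref{lem:ann}.

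Next, put $E=A^+$ and take a triangle $U\to E\to V\to U[1]$ with $U\in\cU$ and $V\in\cV$. For $0<j<n$ we have
\[
\HomD(\Sigma,V[j])\cong\HomD(\Sigma,E[j])\cong\Hom_A(H^{-j}(\Sigma),E)=0.
\]
So $V[n-1]\in\cV$, and therefore $V\in\DD^{\geq 0}$. It follows that $U$ is a submodule of $E$. It belongs to $\cD_\Sigma$ and contains the image of every map $T\to E$.

Let $E'=\{e\in E\mid Ie=0\}$, an injective cogenerator of $\Mod(A/I)$. Clearly $U\subseteq E'$. On the other hand, $A/I$ embeds in a power $T^\kappa\in\cD_\Sigma\subseteq\Gen(T)$, and every map $A/I\to E'$ extends to $T^\kappa$. Thus $E'\in\Gen(T)$, which gives $E'=U\in\cD_\Sigma$. This says that $\Hom_{A/I}(\Sigma/I\Sigma,E')$ is exact in positive degrees. Hence $\Sigma/I\Sigma$ is exact in negative degrees.
\end{proof}

On the cosilting side, injective envelopes lead to a criterion that involves only the module. Its literal silting analogue is false, see Example~\ref{ex:val}.

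\begin{theorem}\label{thm:cocriterion}
Let $A$ be any ring, let $C$ be $n$-cosilting with respect to $\Omega$, and put $I=\ann(C)$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $C$ is representable;
\item[$(ii)$] $A/I\in\cB_\Omega$;
\item[$(iii)$] $C$ is an $n$-cotilting $A/I$-module;
\item[$(iv)$] $\Omega\oplus E[-n]$ is a cosilting complex for some injective module $E$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\widetilde X=\Hom_A(A/I,X)\subseteq X$. The implication $(iv)\Rightarrow(i)$ is clear.

$(i)\Rightarrow(ii)$: We may assume that $\Omega$ is cosilting, with t-structure $(\cU,\cV)$. Then $\cU\subseteq\DD^{<n}$ and $\cV\subseteq\DD^{\geq 0}$. Take a triangle $U\to A\to V\to U[1]$ with $U\in\cU$ and $V\in\cV$. For $0<j<n$ we have $\HomD(U,\Omega[j])\cong H^j(\Omega)=0$. So $U[1-n]\in\cU$ and $U\in\DD^{\leq 0}$. Hence $V=A/J$ for a left ideal $J$. Since $V\in\cB_\Omega$, we have $I\subseteq J$. Since every map $A\to C$ factors through $V$, we have $J\subseteq I$.

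$(ii)\Leftrightarrow(iii)$: Under $(ii)$, the complex $\widetilde\Omega$ is an injective resolution of $C$ over $A/I$, and Theorem~\ref{thm:bazzoni} gives $(iii)$ as in Lemma~\ref{lem:ann}. Under $(iii)$, the same theorem gives $A/I\in\Copres^{n-1}(C)=\cB_\Omega$.

$(ii),(iii)\Rightarrow(iv)$: Let $E$ be the product of the injective envelopes of all cyclic modules $M=A/J$ with $\widetilde M=0$. Then $\widetilde E=0$, and every injective module $E'$ with $\widetilde{E'}=0$ lies in $\Prod(E)$. Put $\Omega'=\Omega\oplus E[-n]$. There are no non-zero maps from $A/I$-modules to $E$, so $\cB_{\Omega'}=\cB_\Omega$. By the dual of Lemma~\ref{lem:basic}, it is enough to show that $A^+$ lies in $\cC=\thick(\Prod(\Omega'))$.

Choose exact sequences $0\to M_{j+1}\to C^{\Lambda_j}\to M_j\to 0$, for $0\leq j\leq r$, with $M_0=(A/I)^+$ and $M_{r+1}=0$. Each $M_j$ has injective dimension at most $n$ over $A/I$. We show by descending induction on $j$ that $\cC$ contains every bounded complex of injectives $X$ in degrees $\geq 0$ such that $\widetilde X$ is a resolution of $M_j$. For $j=0$ this applies to $X=A^+$.

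After splitting off a contractible summand, we may assume that the cocycles are essential in each $X^i$. The same then holds for $\widetilde X$, which is therefore the minimal injective resolution of $M_j$ over $A/I$. If $j=r+1$, then $\widetilde X=0$, so all $X^i$ lie in $\Prod(E)\subseteq\cC$ and we are done. In general we get $\widetilde X^i=0$, and so $X^i\in\cC$, for $i>n$. We may thus replace $X$ by its brutal truncation to degrees $0,\dots,n$. The map $C^{\Lambda_j}\to M_j\subseteq H^0(X)$ now extends to a chain map $\varphi\colon\Omega^{\Lambda_j}\to X$. For $Y=\cone(\varphi)[-1]$, the complex $\widetilde Y$ is a resolution of $M_{j+1}$. By induction $Y\in\cC$, and so $X\in\cC$.
\end{proof}

\subsection{The bijections in dimension two}
We need an instance of the small object argument, in the style of Eklof and Trlifaj \cite{ET}.

\begin{lemma}\label{lem:small}
For each projective $1$-presentation $\sigma\colon Q_1\to Q_0$ there is a projective $1$-presentation $\tau$ such that $H^0(\tau)\in\cD_\sigma\subseteq\cD_\tau$ and $A\in\thick(\tau)$.
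\end{lemma}

\begin{proof}
Let $\lambda>|Q_1|$ be an infinite regular cardinal. We define a continuous chain $(X_\alpha)_{\alpha\leq\lambda}$ of complexes of projectives in degrees $-1,0$, starting from $X_0=A$ in degree $0$. Given $X_\alpha$, put $\Lambda=\Hom_A(Q_1,X^0_\alpha)$ and
\[
X_{\alpha+1}=\bigl(X_\alpha^{-1}\oplus Q_1^{(\Lambda)}\to X_\alpha^0\oplus Q_0^{(\Lambda)}\bigr),
\]
with differential $(f,-\sigma)$ on the copy of $Q_1$ indexed by $f$. Put $\tau=X_\lambda\oplus X_\lambda/X_0$. Then $A\in\thick(\tau)$.

A map $Q_1\to H^0(X_\lambda)$ lifts to $X^0_\alpha$ for some $\alpha<\lambda$, so it factors through $\sigma$ by construction. Thus $H^0(X_\lambda)\in\cD_\sigma$. As $\cD_\sigma$ is closed under quotients and finite sums, $H^0(\tau)\in\cD_\sigma$.

Let $M\in\cD_\sigma$ and $\varphi\colon X_\lambda^{-1}\to M$. We construct $\psi\colon X^0_\lambda\to M$ with $\psi d=\varphi$ and $\psi(A)=0$ by transfinite induction. On the copy of $Q_0$ indexed by $f$ we need a map $\psi'$ with $\psi'\sigma=\psi f-\varphi|_{Q_1}$, and this exists because $M\in\cD_\sigma$. Hence $M\in\cD_\tau$.
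\end{proof}

\begin{theorem}\label{thm:two}
Let $A$ be any ring.
\begin{itemize}
\item[$(i)$] For $n\leq 2$, the maps $\mathsf{s}_n$ and $\mathsf{c}_n$ are bijective.
\item[$(ii)$] For any $n$, the $n$-silting modules of projective dimension at most two and the $n$-cosilting modules of injective dimension at most two are representable.
\end{itemize}
In particular, $\mathsf{s}_n$ and $\mathsf{c}_n$ are bijective for all $n$ if $A$ has left global dimension at most two.
\end{theorem}

\begin{proof}
$(i)$ The case $n=1$ is known \cite{AMV,ZW}. Let $T$ be $2$-silting with respect to $\Sigma=(P_2\xrightarrow{\sigma}P_1\to P_0)$. Then
\[
\cD_\Sigma=\{M\in\cD_\sigma\mid\Ext^1_A(T,M)=0\}.
\]
Choose $\tau$ for $\sigma$ as in Lemma~\ref{lem:small} and put $S=H^0(\tau)$. Form the universal extension
\[
0\to S\to S'\to T^{(\Lambda)}\to 0,\qquad\Lambda=\Ext^1_A(T,S).
\]
Since $\Ext_A^1(T,T^{(\Lambda)})=0$, we have $\Ext^1_A(T,S')=0$. Since $\cD_\sigma$ is closed under extensions, it follows that $S'\in\cD_\Sigma$. The inclusion $\cD_\Sigma\subseteq\cD_\tau$ gives $\Ext^1_A(S,\cD_\Sigma)=0$, and hence $\Ext^1_A(S',\cD_\Sigma)=0$. By Lemma~\ref{lem:basic}, $S'\in\Add(T)$. Adding a complement of $S'$, we obtain an exact sequence
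\[
0\to S\xrightarrow{\iota}T^{(\Gamma)}\to T'\to 0,\qquad T'\in\Add(T).
\]

Lift $\iota$ to a chain map $\tau\to\Sigma^{(\Gamma)}$ and let $Y$ be its cone. It lives in degrees $-2,-1,0$, and $H^{-1}(Y)\cong\ker\iota=0$. So $Y$ is a projective $2$-presentation of $T'$. For $M\in\cD_\Sigma$ and $i=1,2$ we have exact sequences
\[
\HomD(\Sigma^{(\Gamma)},M[i-1])\to\HomD(\tau,M[i-1])\to\HomD(Y,M[i])\to 0.
\]
For $i=1$ the first map is $\Hom_A(\iota,M)$, which is onto as $\Ext^1_A(T',M)=0$. For $i=2$ the middle term vanishes. Therefore $\cD_{\Sigma\oplus Y}=\cD_\Sigma$. So $T\oplus T'$ is $2$-silting with respect to $\Sigma\oplus Y$, and it is equivalent to $T$. Finally, $A\in\thick(\tau)\subseteq\thick(\Add(\Sigma\oplus Y))$, so $\Sigma\oplus Y$ is silting by Lemma~\ref{lem:basic}.

Now let $C$ be $2$-cosilting with respect to $\Omega$, and put $I=\ann(C)$. The class of modules $\mathcal{F}=\{M\mid\HomD(M,\Omega[2])=0\}$ is closed under submodules and extensions. It contains $\Prod(C)$, and hence $A/I$. For $M\in\mathcal{F}$, the universal extension $0\to C^\Lambda\to M'\to M\to 0$ with $\Lambda=\Ext^1_A(M,C)$ has $M'\in\cB_\Omega$. Consequently $IM=0$. Every extension $0\to C\to M\to A/I\to 0$ has $M\in\mathcal{F}$, so it is a sequence of $A/I$-modules and splits. Thus $A/I\in\cB_\Omega$, and $C$ is representable by Theorem~\ref{thm:cocriterion}.

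$(ii)$ Let $T$ be a module with a projective resolution $\Pi$ of length at most two, and let $m\geq 2$. In a projective $m$-presentation of $T$, the leftmost differential has projective image. So, up to homotopy, these presentations are exactly the complexes $\Pi\oplus P[m]$ with $P$ projective. Neither $\cD_{\Pi\oplus P[m]}$ nor $(\Pi\oplus P[m])^{\perp_\Z}$ depends on $m$. By Lemma~\ref{lem:basic}, the following two properties are then independent of $m\geq 2$: that $T$ is $m$-silting with respect to $\Pi\oplus P[m]$, and that this complex is moreover silting.

If $T$ is $n$-silting with $n\geq 3$, it is thus $2$-silting with the same class. By the proof of $(i)$, an equivalent module in $\Add(T)$ has a silting $2$-presentation. That module also has projective dimension at most two, so it has a silting $n$-presentation with the same class.

Dually, an $n$-cosilting module $C$ of injective dimension at most two is $2$-cosilting with the same class. This class contains $A/\ann(C)$ by the proof of $(i)$, and Theorem~\ref{thm:cocriterion} applies.
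\end{proof}

\subsection{Pure-injectivity}
In \cite{HHZ}, the pure-injectivity of an $n$-cosilting module is deduced from that of a representing cosilting complex. As such a complex need not exist, we adapt instead the proofs of Bazzoni \cite{Ba03} and \v{S}\v{t}ov\'i\v{c}ek \cite{St} for cotilting modules, which rest on a counting argument of Hunter. The class $\cB_\Omega$ need not contain the projective modules, so we shift dimensions within the class of reduced products.

\begin{theorem}\label{thm:pi}
Every $n$-cosilting module over any ring is pure-injective.
\end{theorem}

\begin{proof}
Let $C$ be $n$-cosilting with respect to $\Omega$. Put $h^i(M)=H^i\Hom_A(M,\Omega)$ and
\[
\cB_j=\{M\in\Mod(A)\mid h^i(M)=0\text{ for all }i>j\}.
\]
So $\cB_0=\cB_\Omega$ and $\cB_n=\Mod(A)$. Let $\cR$ be the class of all reduced products $\varinjlim_{U\in\mathfrak{F}}\prod_{i\in U}B_i$, where $(B_i)_{i\in\Lambda}$ is a family in $\cB_0$ and $\mathfrak{F}$ is a filter on $\Lambda$. A reduced product of reduced products is again a reduced product, so $\cR$ is closed under products and reduced products.

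We prove that $\cR\subseteq\cB_0$. This gives $\Ext^1_A(C^\Lambda/C^{(\Lambda)},C)=0$ for every set $\Lambda$. Then the summation map $C^{(\Lambda)}\to C$ extends to $C^\Lambda$, which characterizes pure-injectivity \cite[Theorem 7.1]{JL}. By descending induction, we assume that $\cR\subseteq\cB_{j+1}$ for some $j\geq 0$ and show that $\cR\subseteq\cB_j$.

\emph{Step 1: $\cR\cap\cB_j$ is closed under products.} A module $M\in\cR$ is a direct limit of modules in $\cB_0$. The standard resolution of a direct limit by direct sums of its terms is a resolution of $M$ by modules in $\cB_0$. By dimension shifting, $M\in\cB_j$ if and only if $M$ has such a resolution of length at most $j$. The latter property passes to products.

\emph{Step 2: if $X\in\cR\cap\cB_j$ and $\kappa$ is an infinite regular cardinal, then $Y=X^\kappa/X^{<\kappa}$ lies in $\cB_j$.} Here $X^{<\kappa}$ consists of the elements with support of cardinality less than $\kappa$. Choose a strong limit cardinal $\lambda$ of cofinality $\kappa$ which exceeds $\kappa$, $|X|$ and $|\Omega^j|$. Then $\lambda^{<\kappa}=\lambda$ and $\lambda^\kappa=2^\lambda$. Let $W$ be the tree of all sequences in $\lambda$ of length less than $\kappa$. It has cardinality $\lambda$. It has $2^\lambda$ branches of length $\kappa$, and any two of them share fewer than $\kappa$ nodes.

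Let $L\subseteq X^W$ consist of the elements supported on finitely many branches, and let $N\subseteq L$ consist of those with support of cardinality less than $\kappa$. Then $|N|\leq\lambda$ and $L/N\cong Y^{(2^\lambda)}$. Moreover $X^W\in\cB_j$ by Step~1, and $X^W/L\in\cR\subseteq\cB_{j+1}$. Hence $h^{j+1}(L)=0$, and the connecting map
\[
h^j(N)\to h^{j+1}(L/N)\cong h^{j+1}(Y)^{2^\lambda}
\]
is onto. Its source has at most $2^\lambda$ elements, which forces $h^{j+1}(Y)=0$. As $Y\in\cR\subseteq\cB_{j+1}$, we get $Y\in\cB_j$.

\emph{Step 3: if $\kappa$ is infinite and regular, then the limit $M$ of any direct system $(M_\alpha)_{\alpha<\kappa}$ in $\cR\cap\cB_j$ lies in $\cB_j$.} The transition maps define a direct system of split exact sequences
\[
0\to M_\alpha\to\prod_{\beta\geq\alpha}M_\beta\to M'_\alpha\to 0,
\]
where $M'_\alpha\cong\prod_{\beta>\alpha}M_\beta\in\cR\cap\cB_j$. The limit of the middle terms is a summand of $X^\kappa/X^{<\kappa}$ for $X=\prod_\beta M_\beta$, so it lies in $\cB_j$. Therefore $h^i(M)$ embeds in $h^{i+1}(\varinjlim M'_\alpha)$ for $i>j$. The system $(M'_\alpha)$ satisfies the same hypothesis as $(M_\alpha)$. Since $h^i=0$ for $i>n$, iteration gives $h^i(M)=0$ for $i>j$.

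\emph{Step 4.} We show that a reduced product $M\in\cR$ lies in $\cB_j$ by induction on the least cardinality $\mu$ of a generating set of its filter $\mathfrak{F}$. If $\mu$ is finite, then $M$ is a product of modules in $\cB_0$. Otherwise $\mathfrak{F}$ is the union of a chain, of length $\operatorname{cf}\mu$, of filters with fewer than $\mu$ generators. Then $M$ is the direct limit of the corresponding reduced products, and Step~3 applies.
\end{proof}

\section{The case of commutative rings}

In this section $A$ is an arbitrary commutative ring and $\otimes=\otimes_A$. In the noetherian case, \cite{HHZ} relies on Neeman's classification of colocalizing subcategories, which is not available here. We show instead that $A$ has an ideal $I$ such that $\Sigma\otimes I$ has cohomology only in degree $-n$, while $\Sigma\otimes A/I$ has cohomology only in degree $0$.

\subsection{The leftmost differential}\label{ss:left}
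Let $\Sigma=(P_n\xrightarrow{\sigma}P_{n-1}\to\dots\to P_0)$ be a complex of projectives in degrees $-n,\dots,0$. We assume that $\Add(\Sigma)\subseteq\Sigma^{\perp_{>0}}$ and that $\Sigma^{\perp_\Z}$ contains no non-zero module. We make no assumption on the intermediate cohomology. Put
\[
\cT=\cD_\sigma=\{N\in\Mod(A)\mid\HomD(\Sigma,N[n])=0\},
\]
and let $\cG$ be the set of ideals $J$ such that $JN=N$ for all $N\in\cT$. Any ideal containing a member of $\cG$ is in $\cG$. We call a module \emph{$\cG$-filtered} if it is the union of a continuous well-ordered chain of submodules, starting from zero, with successive quotients of the form $A/J$, $J\in\cG$.

\begin{lemma}\label{lem:torsion}
\begin{itemize}
\item[$(i)$] For every module $M$ we have $\Sigma\otimes M\in\Sigma^{\perp_{>0}}\cap\Loc(\Sigma)$.
\item[$(ii)$] If $M$ is $\cG$-filtered, then $M\in\Loc(\Sigma)$ and $H^i(\Sigma\otimes M)=0$ for $i\neq -n$.
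\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Since $M\in\Loc(A)$, we have $\Sigma\otimes M\in\Loc(\Sigma)$. Let $F$ be a free resolution of $M$ and let $F'$ be its subcomplex in degrees $>-n$. Then $\Sigma\otimes F'$ is a finite extension of objects of $\Add(\Sigma)[i]$ with $i\geq 0$, and $\Sigma\otimes(F/F')\in\DD^{\leq -n}$. Both lie in $\Sigma^{\perp_{>0}}$, hence so does $\Sigma\otimes F\cong\Sigma\otimes M$.

$(ii)$ Both conclusions are preserved by extensions and direct limits of modules. For the first one, this follows from the standard resolution of a direct limit by direct sums. So let $M=A/J$ with $J\in\cG$, and put $X=\Sigma\otimes A/J$.

Suppose that $X\in\DD^{\leq -i}$ with $0\leq i<n$, and put $N=H^{-i}(X)$. The fibre of the truncation map $X[n-i]\to N[n]$ lies in $\DD^{<-n}$. Hence
\[
\HomD(\Sigma,N[n])\cong\HomD(\Sigma,X[n-i]),
\]
which vanishes by $(i)$. So $N\in\cT$, and $N=JN=0$. By induction, $X\in\DD^{\leq -n}$.

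As $X$ is a complex of projective $A/J$-modules in degrees $-n,\dots,0$, it is homotopy equivalent to $Q[n]$ for a projective $A/J$-module $Q$. An $A/J$-module $N$ with $\Hom_A(Q,N)=0$ lies in $\Sigma^{\perp_\Z}$, so it is zero. Thus $Q$ is a generator of $\Mod(A/J)$, and $A/J\in\Add(Q)\subseteq\Loc(\Sigma)$.
\end{proof}

We use McCoy's theorem in its version for modules \cite[Chapter 3, Theorem 6]{No}: for a matrix $\phi\colon A^a\to A^b$ and a module $M$, the map $\phi\otimes M$ is injective if and only if the ideal of $a\times a$ minors of $\phi$ annihilates no non-zero element of $M$.

\begin{lemma}\label{lem:mccoy}
If $H^{-n}(\Sigma\otimes M)\neq 0$, then $M$ has a non-zero submodule of the form $A/J$ with $J\in\cG$.
\end{lemma}

\begin{proof}
After adding to $\Sigma$ a complex $A^{(\kappa)}\xrightarrow{1}A^{(\kappa)}$, we may assume that $P_n$ and $P_{n-1}$ are free. Since $\sigma\otimes M$ is not injective, $\sigma$ restricts to a map $\phi\colon A^a\to A^b$ between finite free summands such that $\phi\otimes M$ is not injective. By McCoy's theorem, the ideal $J_0$ of $a\times a$ minors of $\phi$ annihilates a non-zero element of $M$. It remains to see that $J_0\in\cG$.

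Let $N\in\cT$. Every map $A^a\to N$ extends to $P_n$, so it factors through $\phi$. Thus $\Hom_A(\phi,N)$ is surjective, and its character dual $\phi\otimes N^+$ is injective. By McCoy's theorem again, $(N/J_0N)^+\cong\Hom_A(A/J_0,N^+)=0$. Hence $J_0N=N$.
\end{proof}

\begin{theorem}\label{thm:comm}
Let $A$ be a commutative ring and let $T$ be $n$-silting with respect to $\Sigma$. Then $\Sigma$ is a silting complex. In particular, $\mathsf{s}_n$ is bijective for every $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}, the assumptions of \S\ref{ss:left} hold. Build a continuous chain of ideals, starting from $I_0=0$, as follows. As long as $H^{-n}(\Sigma\otimes A/I_\alpha)\neq 0$, use Lemma~\ref{lem:mccoy} to choose $I_{\alpha+1}\supsetneq I_\alpha$ with $I_{\alpha+1}/I_\alpha\cong A/J$ for some $J\in\cG$. The process stops at a $\cG$-filtered ideal $I$ with $H^{-n}(\Sigma/I\Sigma)=0$.

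By Lemma~\ref{lem:torsion} and the exact sequence $0\to\Sigma\otimes I\to\Sigma\to\Sigma/I\Sigma\to 0$, we have
\begin{equation}\label{eq:same}
H^i(\Sigma)\cong H^i(\Sigma/I\Sigma)\qquad\text{for all } i>-n.
\end{equation}
So $IT=0$ and $\Sigma/I\Sigma$ is a resolution of $T$. In particular $T\in\Loc(\Sigma)$ by Lemma~\ref{lem:torsion}. By Lemma~\ref{lem:ann}, $T$ is $n$-tilting over $A/I$, so \eqref{eq:tilt} gives $A/I\in\Loc(\Sigma)$. Also $I\in\Loc(\Sigma)$ by Lemma~\ref{lem:torsion}. Hence $A\in\Loc(\Sigma)$ and $\Sigma^{\perp_\Z}=0$.
\end{proof}

\subsection{Classification of $n$-silting modules}
From now on $J$ denotes a finitely generated ideal, and $K(J)$ is the Koszul complex, in degrees $\leq 0$, on a chosen finite set of its generators. We put $H_j(J;M)=H^{-j}(K(J)\otimes M)$ and $H^j(J;M)=H^j\Hom_A(K(J),M)$. A subset $X\subseteq\Spec(A)$ is \emph{Thomason} if it is a union of sets $V(J)$. We let $\Gamma_X(A)$ be the ideal of elements annihilated by some $J$ with $V(J)\subseteq X$.

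The silting complexes over $A$ are known. They are of finite type \cite[Theorem 3.6]{MV}, they correspond by duality to compactly generated t-structures \cite[Theorems 3.1 and 3.3]{AH21}, and those are classified in \cite{Hr}. The outcome is as follows. The equivalence classes of silting complexes $\Sigma$ with terms in degrees $-n,\dots,0$ are in bijection with the chains $X_1\supseteq\dots\supseteq X_n$ of Thomason subsets, via
\begin{equation}\label{eq:class}
\Sigma^{\perp_{>0}}=\{Y\in\DD^{\leq 0}\mid K(J)\otimes Y\in\DD^{\leq -i}\text{ whenever }V(J)\subseteq X_i\}.
\end{equation}

\begin{theorem}\label{thm:class}
Let $A$ be a commutative ring. The equivalence classes of $n$-silting $A$-modules are in bijection with the chains $X_1\supseteq\dots\supseteq X_n$ of Thomason subsets of $\Spec(A)$ such that
\[
H^j\bigl(J;A/\Gamma_{X_n}(A)\bigr)=0\qquad\text{whenever $V(J)\subseteq X_i$ and $j<i$}.
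\]
The $n$-silting class of such a chain consists of the modules $M$ with $H_j(J;M)=0$ whenever $V(J)\subseteq X_i$ and $j<i$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:comm}, we only have to decide when the silting complex $\Sigma$ in \eqref{eq:class} has no intermediate cohomology. The assumptions of \S\ref{ss:left} hold for $\Sigma$. A module $N$ lies in $\cT$ if and only if $N[n-1]\in\Sigma^{\perp_{>0}}$. By \eqref{eq:class}, this means that $JN=N$ whenever $V(J)\subseteq X_n$. All these ideals $J$ therefore lie in $\cG$. So $I=\Gamma_{X_n}(A)$ is $\cG$-filtered, and \eqref{eq:same} holds for it.

Put $E=(A/I)^+$, so that $\HomD(\Sigma,E[i])\cong H^{-i}(\Sigma/I\Sigma)^+$. If $V(J)\subseteq X_n$, then $E/JE\cong\Hom_A(A/J,A/I)^+=0$. Thus $E\in\cT$, that is, $H^{-n}(\Sigma/I\Sigma)=0$. Together with \eqref{eq:same}, this shows that $\Sigma$ has no intermediate cohomology if and only if $E\in\Sigma^{\perp_{>0}}$. By \eqref{eq:class} and the isomorphism $H_j(J;E)\cong H^j(J;A/I)^+$, this is the stated condition.
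\end{proof}

\begin{remark}
If $A$ is noetherian, the chains correspond to the order-preserving functions $f\colon\Spec(A)\to\{0,\dots,n\}$, via $X_i=\{\pp\mid f(\pp)\geq i\}$. The condition in Theorem~\ref{thm:class} becomes
\[
f(\pp)\leq\operatorname{depth}_{A_\pp}\bigl(A/\Gamma_{X_n}(A)\bigr)_\pp\qquad\text{for all }\pp,
\]
where the zero module has infinite depth. The examples in \cite[\S 3]{HHZ} belong to the case where $(A,\mm)$ is local, $X_n=\{\mm\}$, and $A/\Gamma_{X_n}(A)$ is Cohen--Macaulay of dimension $n$.
\end{remark}

\section{Failure of representability}

Let $k$ be a field. We view modules over a bound quiver algebra as representations. In this section $P_i$ and $S_i$ are the indecomposable projective and the simple module at the vertex $i$. We first show that the presentation really has to be changed in Theorem~\ref{thm:two}.

\begin{example}\label{ex:two}
Let $A$ be given by the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$ with the relation $\beta\alpha=0$. For $n\geq 2$ put
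\[
\Sigma=(P_3\to P_2\to P_1)\oplus P_2[n],
\]
where the first summand is the projective resolution of $S_1$. A module $M$ lies in $\cD_\Sigma$ if and only if $M_2=0$ and $M_1\to M_2\to M_3\to 0$ is exact. Hence $\cD_\Sigma=\Add(S_1)$, and $S_1$ is $n$-silting with respect to $\Sigma$ by Lemma~\ref{lem:basic}.

The content $\cc$ is the trace ideal of $P_2$, and $\Sigma/\cc\Sigma=S_1\oplus S_3[2]$. By Theorem~\ref{thm:criterion}, $\Sigma$ is not silting, although $\Sigma\oplus P_3[n]$ is. In particular, $\Sigma^{\perp_\Z}$ is a non-zero colocalizing subcategory without non-zero modules, so $A$ fails the condition $(\ddag)$ of \cite{HHZ}.
\end{example}

The next result shows that both bounds in Theorem~\ref{thm:two} are optimal.

\begin{theorem}\label{thm:counter}
Let $A$ be the $k$-algebra given by the cyclic quiver and the relations
\[
1\xrightarrow{\alpha}2\xrightarrow{\beta}3\xrightarrow{\gamma}1,\qquad\gamma\beta=0=\alpha\gamma.
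\]
It has dimension seven and global dimension three. For every $n\geq 3$, neither $\mathsf{s}_n$ nor $\mathsf{c}_n$ is surjective over $A$.
\end{theorem}

\begin{proof}
The modules $P_1,P_2,P_3$ are uniserial, with composition factors $(1,2,3)$, $(2,3)$ and $(3,1)$ from top to socle. The syzygies of $S_1,S_3,S_2$ are $P_2,S_1,S_3$, so the global dimension is three.

Let $T$ be the uniserial module $(1,2)$. Its minimal projective resolution is
\[
\Pi=(P_2\to P_1\to P_3\to P_1),
\]
and for every module $M$ we have
\[
\Hom_A(\Pi,M)=\bigl(M_1\xrightarrow{\beta\alpha}M_3\xrightarrow{\gamma}M_1\xrightarrow{\alpha}M_2\bigr).
\]
For $n\geq 3$, the complex $\Sigma=\Pi\oplus P_3[n]$ is a projective $n$-presentation of $T$, and
\[
\cD_\Sigma=\{M\mid M_3=0\text{ and }\alpha\colon M_1\to M_2\text{ is bijective}\}=\Add(T).
\]
By Lemma~\ref{lem:basic}, $T$ is $n$-silting with respect to $\Sigma$.

The ring $R=A/\ann(T)$ is the path algebra of $1\to 2$. It has dimension three, so $R\notin\Add(T)$. If $T$ were representable, then $\Add(T)$ would contain a tilting $R$-module by Theorem~\ref{thm:criterion}. As $\Add(T)$ is closed under kernels, \eqref{eq:tilt} would give $R\in\Add(T)$, a contradiction.

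Let $(-)^*=\Hom_k(-,k)$. Then $\Sigma^*$ is an injective $n$-copresentation of $T^*$ over $A^{\mathrm{op}}$, and $\Hom_{A^{\mathrm{op}}}(M,\Sigma^*)\cong\Hom_A(\Sigma,M^*)$. Hence
\[
\cB_{\Sigma^*}=\{M\mid M^*\in\cD_\Sigma\}=\Prod(T^*),
\]
so $T^*$ is $n$-cosilting. The finite dimensional modules in this class have even dimension, so it does not contain $R$. By Theorem~\ref{thm:cocriterion}, $T^*$ is not representable. Finally, exchanging the vertices $1$ and $3$ gives an isomorphism $A^{\mathrm{op}}\cong A$.
\end{proof}

In contrast with Theorem~\ref{thm:cocriterion}, an $n$-silting module can be tilting modulo its annihilator without being representable.

\begin{example}\label{ex:val}
Let $V$ be a $k$-algebra which is a valuation domain with residue field $k$ and value group $\mathbb{Q}$. Its maximal ideal $\mm$ is flat, idempotent and of projective dimension one. Let
\[
A=\begin{pmatrix}k&0&0\\ k&k&0\\ 0&\mm&V\end{pmatrix},
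\]
where the product of the two subdiagonal entries is zero. Write modules as triples $(M_1,M_2,M_3)$, and put $S_1=(k,0,0)$, $S_3=(0,0,k)$ and $T=S_1\oplus S_3$. The first two columns $P_1,P_2$ of $A$ fit into an exact sequence
\[
0\to(0,0,\mm)\to P_2\to P_1\to S_1\to 0.
\]
So $T$ has a projective resolution $\Pi$ of length three. For $n\geq 3$ put $\Sigma=\Pi\oplus P_2[n]$.

If $M_2=0$, then $\Ext^1_A(S_1,M)=0$ and $\Ext^{i+2}_A(S_1,M)\cong\Ext^i_V(\mm,M_3)$ for $i\geq 0$. The vanishing of $\Hom_V(\mm,M_3)$ forces $\mm M_3=0$. Conversely, if $\mm M_3=0$, then all the groups $\Ext^i_V(\mm,M_3)$ vanish, because $\mm$ is flat and $k\otimes_V\mm=0$. In that case also $\Ext_A^{i}(S_3,M)\cong\Ext^{i}_V(k,M_3)=0$ for $i>0$. Therefore $\cD_\Sigma=\Add(T)$, and $T$ is $n$-silting. It is free of rank one over $A/\ann(T)=k\times k$, so it is tilting over this ring.

Suppose that a silting complex $\Sigma'$ represents $T$. As $H^0(\Sigma')$ has projective dimension at most $n$, the module $K=H^{-n}(\Sigma')$ is a summand of the leftmost term of $\Sigma'$. By Theorem~\ref{thm:criterion}, $\ann(T)=\cc(\Sigma')$ is then the trace ideal of the projective module $K$. Passing to the factor ring $V$ of $A$, we find that $\mm$ is the trace ideal of a projective $V$-module. This is impossible, since projective $V$-modules are free.
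\end{example}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem{AH17} L.~Angeleri H\"ugel and M.~Hrbek, \emph{Silting modules over commutative rings}, Int. Math. Res. Not. (2017), arXiv:1602.04321.

\bibitem{AH21} L.~Angeleri H\"ugel and M.~Hrbek, \emph{Parametrizing torsion pairs in derived categories}, Represent. Theory 25 (2021), arXiv:1910.11589.

\bibitem{AMV} L.~Angeleri H\"ugel, F.~Marks and J.~Vit\'oria, \emph{Silting modules}, Int. Math. Res. Not. (2016), arXiv:1405.2531.

\bibitem{Ba03} S.~Bazzoni, \emph{Cotilting modules are pure-injective}, Proc. Amer. Math. Soc. 131 (2003), 3665--3672.

\bibitem{Ba04} S.~Bazzoni, \emph{A characterization of $n$-cotilting and $n$-tilting modules}, J. Algebra 273 (2004), 359--372.

\bibitem{BHM} S.~Breaz, M.~Hrbek and G.~C.~Modoi, \emph{Silting, cosilting, and extensions of commutative rings}, arXiv:2204.01374.

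\bibitem{BP} S.~Breaz and F.~Pop, \emph{Cosilting modules}, Algebr. Represent. Theory 20 (2017), arXiv:1510.05098.

\bibitem{CW} W.~Cao and J.~Wei, \emph{Strongly $n$-AIR-tilting modules}, arXiv:2402.17477.

\bibitem{ET} P.~C.~Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. 33 (2001).

\bibitem{Hr} M.~Hrbek, \emph{Compactly generated t-structures in the derived category of a commutative ring}, Math. Z. 295 (2020).

\bibitem{HHZ} M.~Hrbek, J.~Hu and R.~Zhu, \emph{On silting complexes associated to $n$-silting modules}, arXiv:2602.13794.

\bibitem{HS} M.~Hrbek and J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{Tilting classes over commutative rings}, Forum Math. 32 (2020).

\bibitem{JL} C.~U.~Jensen and H.~Lenzing, \emph{Model Theoretic Algebra}, Gordon and Breach, 1989.

\bibitem{Mao} L.~Mao, article of 2022 introducing $n$-silting and $n$-cosilting modules. Its Definitions 3.1 and 4.1 and the question in 4.8 are quoted here from \cite{HHZ}.

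\bibitem{MV} F.~Marks and J.~Vit\'oria, \emph{Silting and cosilting classes in derived categories}, J. Algebra 501 (2018).

\bibitem{MM} L.~Mart\'inez and O.~Mendoza, \emph{$n$-term silting complexes in $K^b(\mathrm{proj}(\Lambda))$}, arXiv:2206.11755.

\bibitem{No} D.~G.~Northcott, \emph{Finite Free Resolutions}, Cambridge University Press, 1976.

\bibitem{St} J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{All $n$-cotilting modules are pure-injective}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{WZ} J.~Wei and Y.~Zhou, \emph{AIR tilting subcategories of extended hearts}, arXiv:2512.13218.

\bibitem{ZW} P.~Zhang and J.~Wei, \emph{Cosilting complexes and AIR-cotilting modules}, J. Algebra 491 (2017), arXiv:1601.01385.

\end{thebibliography}

\end{document}
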